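\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Sharp bounds for magnitude]{Sharp bounds for the magnitude of a
  convex body in terms of its intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
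  Meckes proved that a Euclidean convex body $K$ has magnitude at most
  $\sum_k 4^{-k}\omega_kV_k(K)$. We show that, at the price of a factor
  smaller than $2.57$, the base $4$ can be replaced by $\pi\sqrt2$, and by
  nothing larger. In each fixed dimension we give a bound whose leading
  coefficient is exact and which is attained, up to an absolute factor, by
  every ball. We also prove the reverse inequality
  $\Mag(K)\ge\sum_k c^k\omega_kV_k(K)$ for all convex bodies. Thus the
  Leinster--Willerton formula is correct up to a universal rescaling, and a
  convex body in Hilbert space has finite magnitude exactly when it is
  Gaussian bounded.
\end{abstract}

\maketitle

\section{Introduction and main results}

Magnitude, introduced by Leinster \cite{Leinster}, measures the effective
size of a metric space; see \cite{LeMe} for a survey. For a nonempty compact
subset $X$ of a Hilbert space it is given by
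\begin{equation}\label{Eq:def}
  \Mag(X)=\sup_\mu\frac{\mu(X)^2}{\En(\mu)},\qquad
  \En(\mu)=\iint e^{-|x-y|}\,d\mu(x)\,d\mu(y),
\end{equation}
where $\mu$ ranges over nonzero, finitely supported, real signed measures on
$X$. Write $B$ for the unit ball of $\ell_2^d$ and
$\omega_k=\pi^{k/2}/\Gamma(1+k/2)$. The \textbf{intrinsic volumes} of a
convex body (a nonempty compact convex set) $K\subseteq\ell_2^d$ are defined
by Steiner's formula $\vol(K+sB)=\sum_{j=0}^d\omega_jV_{d-j}(K)s^j$.
Throughout, $c$ and $C$ are positive absolute constants which may change from
line to line.

Leinster and Willerton \cite{LeWi} conjectured that $\Mag(K)$ equals
\[
  \mathrm{LW}(K)=\sum_{k=0}^d\frac{V_k(K)}{k!\,\omega_k}.
\]
Barcel\'o and Carbery \cite{BaCa} disproved this, and the later formulas for
odd-dimensional balls \cite{Willerton} and large-scale expansions \cite{GiGo}
show that the true dependence on $K$ is more complicated. Meckes
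\cite[Theorem 1]{M1} proved the general inequality
\begin{equation}\label{Eq:Meckes}
  \Mag(K)\le\sum_{k=0}^d\frac{\omega_k}{4^k}V_k(K).
\end{equation}
He extended it to hypermetric normed spaces in \cite{M2}, with the same
Euclidean constants, and we know of no later improvement of them. Our first
result finds the optimal base in \eqref{Eq:Meckes}.

\begin{thm}\label{Thm:free}
  If $K\subseteq\ell_2^d$ is a convex body, then
  \begin{equation}\label{Eq:free}
    \Mag(K)\le 2e^{1/4}\,\Phi(K),\qquad\text{where}\quad
    \Phi(K)=\sum_{k=0}^d\frac{\omega_k}{(\pi\sqrt2)^k}V_k(K).
  \end{equation}
  Conversely, if $c_k\ge0$ and $\Mag(K)\le\sum_kc_kV_k(K)$ for all $d$ and
  $K$, then $\limsup_k c_k(\pi\sqrt2)^k/\omega_k\ge c$.
\end{thm}

The coefficients in \eqref{Eq:free} are larger than those in
\eqref{Eq:Meckes} for $k\le8$. From $k=9$ on they are smaller, by a factor
growing exponentially in $k$. The second assertion says that they cannot be
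multiplied by any sequence tending to $0$.

More can be said if the coefficients may depend on the dimension. Define
\[
  \gamma_{d,k}=\frac{\omega_{d-k}}{d!\,\omega_d}\cdot
  \frac{\Gamma(d+1-k/2)}{\Gamma(1+k/2)},\qquad
  \Phi_d(K)=\sum_{k=0}^d\gamma_{d,k}V_k(K).
\]
Then $\gamma_{d,0}=1$ and $\gamma_{d,d}=1/(d!\omega_d)$. For $k\ge2$ we have
$\gamma_{d,k}\le\omega_k/(\pi\sqrt2)^k$, with equality in the limit
$d\to\infty$.

\begin{thm}\label{Thm:fixed}
  If $K\subseteq\ell_2^d$ is a convex body, then $\Mag(K)\le C\Phi_d(K)$. If
  $d\ge3$, then moreover
  \begin{equation}\label{Eq:fixed}
    \Mag(K)\le1+\frac12V_1(K)+C\sum_{k=2}^{d-1}\gamma_{d,k}V_k(K)
    +\frac{V_d(K)}{d!\,\omega_d}.
  \end{equation}
\end{thm}

\begin{thm}\label{Thm:ball}
  For every $d\ge1$ and $R>0$, $\Mag(RB)\ge c\,\Phi_d(RB)$.
\end{thm}

The coefficients $1$, $\frac12$ and $1/(d!\omega_d)$ in \eqref{Eq:fixed} are
the smallest possible. This is shown by points, by long segments, and by the
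bound $\Mag(K)\ge V_d(K)/(d!\omega_d)$ of \cite[Theorem 3.5.6]{Leinster}. The
leading coefficient in \eqref{Eq:Meckes} is too large by a factor of order
$(\pi/2)^d/\sqrt d$. Theorems \ref{Thm:fixed} and \ref{Thm:ball} together
determine the magnitude of every ball, in every dimension, up to an absolute
factor.

Our last theorem shows that bounds of this form describe the magnitude of
\emph{every} convex body.

\begin{thm}\label{Thm:lower}
  If $K\subseteq\ell_2^d$ is a convex body, then
  \[
    \Mag(K)\ge\sum_{k=0}^dc^k\omega_kV_k(K).
  \]
  Consequently
  $\mathrm{LW}(cK)\le\Mag(K)\le\mathrm{LW}\bigl(\frac\pi2K\bigr)$.
\end{thm}

The last upper bound is a consequence of \eqref{Eq:Meckes}; the lower bounds
are the new part. For a convex body in a Hilbert space, $V_1$ is the supremum
of $V_1$ over its finite-dimensional convex subsets, and the body is called
\textbf{Gaussian bounded} if this is finite.

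\begin{cor}\label{Cor:Hilbert}
  A convex body $K$ in a Hilbert space satisfies $\Mag(K)\ge1+cV_1(K)$. It has
  finite magnitude if and only if it is Gaussian bounded.
\end{cor}

The ``if'' direction is \cite[Corollary 2]{M1}. The converse is the Hilbert
space case of \cite[Conjecture 1.5]{M2}. Corollary \ref{Cor:Hilbert} also
raises the lower bound in \cite[Corollary 6]{M1} to $cV_1(K)$, which matches
the upper bound $V_1(K)/2$ given there. Both bounds concern the derivative of
$t\mapsto\Mag(tK)$ at $0$, whose existence was recently proved by Pendyala
\cite{Pendyala}.

Inequality \eqref{Eq:free} is proved in section \ref{S:free}. Theorems
\ref{Thm:fixed} and \ref{Thm:ball} and the second part of Theorem
\ref{Thm:free} are proved in section \ref{S:fixed}, and Theorem
\ref{Thm:lower} and its corollary in section \ref{S:lower}. Standard facts
about convex bodies can be found in \cite{Schneider}. We also use the
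inequality $V_k\le V_1^k/k!$ of \cite{McMullen}.

\section{Proof of the upper bound in Theorem \ref{Thm:free}}\label{S:free}

Let $G$ be a standard Gaussian vector in $\R^d$ and $g$ an independent
standard Gaussian variable. Put $m=(d+1)/2$ and $\xi=G/|g|$. The density of
$\xi$ is $d!\omega_d(2\pi)^{-d}(1+|\xi|^2)^{-m}$, and
\begin{equation}\label{Eq:mixture}
  e^{-|x|}=\E e^{-|x|^2/2g^2}=\E e^{i\inprod{\xi}{x}},
  \qquad\text{so that}\quad \En(\mu)=\E|\hat\mu(\xi)|^2 .
\end{equation}
For $\sigma>0$ let $\ell_x=\inprod{G}{x}/\sigma-|x|^2/2\sigma^2$. By
Hadwiger's formula for the Wills functional \cite{Hadwiger} (see also
\cite{Vitale}),
\begin{equation}\label{Eq:Wills}
  W_\sigma(K):=\E\sup_{x\in K}e^{\ell_x}
  =\int_{\R^d}\frac{e^{-\dist(y,K)^2/2\sigma^2}}{(2\pi\sigma^2)^{d/2}}\,dy
  =\sum_{k=0}^d\frac{V_k(K)}{(\sigma\sqrt{2\pi})^k}.
\end{equation}

The idea is to represent Gaussian kernels by complex powers of $e^{\ell_x}$,
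and then to argue as in Szeg\H{o}'s inequality from prediction theory.

\begin{prop}\label{Pro:Wills}
  For every $\sigma>0$,
  $\Mag(K)\le\sqrt{2/\pi}\,\sigma^{-1}e^{\sigma^2}W_\sigma(K)$.
\end{prop}

\begin{proof}
  Let $\mu$ be finitely supported on $K$, let $\ell^*=\sup_{x\in K}\ell_x$,
  and define
  \[
    f(\alpha)=\int e^{\alpha(\ell_x-\ell^*)}\,d\mu(x).
  \]
  This random entire function is bounded on $\Re\alpha\ge\frac12$. If
  $\Re\alpha=\frac12$, then $\alpha^2-\alpha=-|\alpha|^2$, and so
  $\E e^{\alpha\ell_x+\bar\alpha\ell_y}=e^{-|\alpha|^2|x-y|^2/2\sigma^2}$.
  Hence
  \[
    \iint e^{-|\alpha|^2|x-y|^2/2\sigma^2}\,d\mu(x)\,d\mu(y)
    =\E\bigl[e^{\ell^*}|f(\alpha)|^2\bigr].
  \]
  Gaussian kernels are positive semidefinite, so we may discard the event
  $|g|>2\sigma$ in the first formula of \eqref{Eq:mixture}. Substitute
  $|g|=2\sigma\cos\varphi$ and put $\alpha_\varphi=1/(1+e^{2i\varphi})$, which
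  has real part $\frac12$ and modulus $1/(2\cos\varphi)$. This gives
  \[
    \En(\mu)\ge\E\left[e^{\ell^*}\frac2\pi\int_0^{\pi/2}
      p(\varphi)|f(\alpha_\varphi)|^2\,d\varphi\right],\qquad
    p(\varphi)=\sqrt{2\pi}\,\sigma e^{-2\sigma^2\cos^2\varphi}\sin\varphi .
  \]
  The function $z\mapsto f(1/(1+z))$ is bounded and analytic in the unit disc,
  and real on the real axis. By Jensen's formula, the geometric mean of
  $|f(\alpha_\varphi)|$ over $(0,\pi/2)$ is at least $|f(1)|$. The geometric
  mean of $p$ is $\sqrt{\pi/2}\,\sigma e^{-\sigma^2}$. The
  arithmetic--geometric mean inequality therefore gives
  \[
    \En(\mu)\ge\sqrt{\pi/2}\,\sigma e^{-\sigma^2}\,
    \E\bigl[e^{\ell^*}f(1)^2\bigr].
  \]
  Finally, $\E e^{\ell_x}=1$, so
  $\mu(K)^2=(\E[e^{\ell^*}f(1)])^2\le W_\sigma(K)\,\E[e^{\ell^*}f(1)^2]$.
\end{proof}

It remains to turn the best of these bounds into a linear one. Let
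$h(y)=y\log y-y$. Since $(\log\Gamma)'(y+\frac12)>\log y$, Stirling's formula
takes the form
\begin{equation}\label{Eq:Stirling}
  \Gamma\bigl(y+\tfrac12\bigr)=\sqrt{2\pi}\,e^{h(y)-\delta(y)},
\end{equation}
where $\delta$ decreases to $0$ and $\delta(\frac12)=\frac12\log(\pi/e)$.

\begin{lemma}\label{Lem:entropy}
  Let $I$ be a random variable in $\{0,\dots,d\}$ such that
  $r\mapsto\E r^I$ is log-concave on $(0,\infty)$, and let $Y=(I+1)/2$. Then
  $\E h(Y)\le h(\E Y)+\frac14$.
\end{lemma}

\begin{proof}
  Let $\lambda=\E I$. Log-concavity gives $\E r^I\le e^{\lambda(r-1)}$. For
  $y,u>0$,
  \[
    y\log\frac yu-y+u
    =\int_0^\infty\bigl(e^{-ty}-e^{-tu}+t(y-u)e^{-tu}\bigr)\frac{dt}{t^2},
  \]
  because both sides vanish to second order at $y=u$ and have second
  derivative $1/y$. Take $y=I+1$ and $u=\lambda+1$. Using $1-e^{-v}\le v$ and
  $t-1+e^{-t}\le t^2/2$, we obtain
  \begin{align*}
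    2\bigl(\E h(Y)-h(\E Y)\bigr)
    &\le\int_0^\infty e^{-t}\bigl(e^{-\lambda(1-e^{-t})}-e^{-\lambda t}\bigr)
      \frac{dt}{t^2}\\
    &\le\frac12\int_0^\infty\lambda e^{-t}e^{-\lambda(1-e^{-t})}\,dt
      \le\frac12. \qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{Eq:free}]
  Let $I$ take the value $k$ with probability proportional to the $k$th term
  of \eqref{Eq:Wills}. Then $\E r^I=W_\sigma(rK)/W_\sigma(K)$. This is
  log-concave in $r$ by Pr\'ekopa's theorem, since $\dist(y,rK)$ is convex in
  $(y,r)$. The mean of $Y=(I+1)/2$ is continuous in $\sigma$ and lies in
  $[\frac12,m]$, so we can choose $\sigma$ with $\E Y=\sigma^2$. Now
  \begin{equation}\label{Eq:Phi-W}
    \Phi(K)=W_\sigma(K)\,\E\frac{\sigma^I}{\Gamma(1+I/2)}.
  \end{equation}
  By \eqref{Eq:Stirling}, Jensen's inequality and Lemma \ref{Lem:entropy},
  \[
    \Phi(K)\ge\frac{W_\sigma(K)}{\sigma\sqrt{2\pi}}
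    \exp\bigl(\sigma^2\log\sigma^2-\E h(Y)\bigr)
    \ge\frac{W_\sigma(K)}{\sigma\sqrt{2\pi}}\,e^{\sigma^2-1/4}.
  \]
  Comparing with Proposition \ref{Pro:Wills} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{Thm:fixed} and \ref{Thm:ball}, and
  optimality in Theorem \ref{Thm:free}}\label{S:fixed}

Our lower bounds use distributions in place of measures, as in \cite{BaCa}.

\begin{lemma}\label{Lem:distribution}
  Let $K$ be a convex body with nonempty interior, and let $\nu$ be a real
  distribution supported in $K$ with $\hat\nu(0)=1$. Then
  $1/\Mag(K)\le\E|\hat\nu(\xi)|^2$.
\end{lemma}

\begin{proof}
  Assume that $0$ is interior to $K$. Dilate $\nu$ by $r<1$ and convolve it
  with a smooth probability density of small support. The result is a smooth
  function $f$ supported in $K$, with $\int f=1$ and
  $|\hat f(\xi)|\le|\hat\nu(r\xi)|$. Approximating $f$ by Riemann sums gives
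  \[
    1/\Mag(K)\le\E|\hat\nu(r\xi)|^2\le r^{-d}\,\E|\hat\nu(\xi)|^2,
  \]
  since the density of $\xi$ is radially decreasing. Let $r\to1$.
\end{proof}

Both theorems now reduce to finding suitable entire functions of one variable.
We use several times the elementary inequality
\begin{equation}\label{Eq:sqrt}
  \Bigl|\Im\sqrt{z_1^2+\dots+z_n^2}\Bigr|\le|\Im z|\qquad(z\in\C^n).
\end{equation}

\begin{lemma}\label{Lem:test}
  Let $F$ be even, entire and real on $\R$, with $F(0)=1$ and
  $F(z)=O(e^{s|\Im z|})$.
  \begin{enumerate}
  \item If $(1+t^2)^mF(t)^2\le\Lambda$ on $\R$, then
    $\Mag(K)\le\Lambda\vol(K+sB)/(d!\omega_d)$.
  \item We have
    $\displaystyle\frac1{\Mag(sB)}\le2\sqrt{\frac m\pi}\int_0^\infty
    F(t)^2\Bigl(\frac{t^2}{1+t^2}\Bigr)^m\frac{dt}{t^2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{Eq:sqrt} and the Paley--Wiener--Schwartz theorem,
  $F(|\cdot|)=\hat\psi$ for a real distribution $\psi$ supported in $sB$. In
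  case (1), $\psi\in L_2$ and $\int\psi=1$. For $\mu$ supported in $K$, the
  Cauchy--Schwarz inequality and Plancherel's theorem give
  \[
    \mu(K)^2=\Bigl(\int\mu*\psi\Bigr)^2\le\vol(K+sB)\|\mu*\psi\|_2^2
    \le\vol(K+sB)\frac{\Lambda\,\En(\mu)}{d!\,\omega_d}.
  \]
  For (2), apply Lemma \ref{Lem:distribution} to $\psi$. The density of
  $|\xi|$ is $t^{2m-2}(1+t^2)^{-m}/Z$, where
  $Z=\int_0^\infty(1+u^2)^{-m}\,du\ge\frac12\sqrt{\pi/m}$.
\end{proof}

We construct $F$ by discretizing a logarithmic potential, placing each zero at
the barycenter of an interval of unit mass. This method is due to Totik
\cite{Totik}; see \cite{BeHe} for a version with bounded error on a finite
interval. For $p>0$ and $\Re\zeta\ge0$, let
\[
  q_p(y)=\frac{y^2}{\pi p(p^2+y^2)},\qquad
  u_p(\zeta)=\int_0^\infty\log\Bigl|1+\frac{\zeta^2}{y^2}\Bigr|q_p(y)\,dy
  =\frac{\Re\zeta}p-\log\Bigl|1+\frac\zeta p\Bigr|.
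\]
The evaluation follows from the standard integrals
$\int_0^\infty\log(1+\zeta^2/y^2)\,dy=\pi\zeta$ and
$\int_0^\infty\log(1+\zeta^2/y^2)\frac{p\,dy}{p^2+y^2}=\pi\log(1+\zeta/p)$.
With $T(x)=\artanh x-x$, we have
\begin{equation}\label{Eq:up}
  \Bigl|1-\frac{\zeta^2}{p^2}\Bigr|e^{2u_p(\zeta)}=
  \begin{cases}
    1&\text{if }\zeta\in i\R,\\
    e^{-2T(\zeta/p)}&\text{if }0\le\zeta<p.
  \end{cases}
\end{equation}

\begin{lemma}\label{Lem:zeros}
  Let $a,p,A>0$, let $q$ be continuous with $Aq_p\le q\le3Aq_p$, and let
  $U(\zeta)=\int_0^\infty\log|1+\zeta^2/y^2|\,q(y)\,dy$. There is an even
  entire function $F$, real on $\R$, such that $F(0)=1$ and
  \[
    |F(z)|\le Ce^{U(\zeta)-U(a)}\qquad
    \text{whenever }\zeta^2=a^2-z^2,\ \Re\zeta\ge0 .
  \]
\end{lemma}

\begin{proof}
  Let $N(y)=\int_0^yq$ and define $\tau(v)$ by $N(\sqrt{\tau(v)})=v$. Since
  $q_p$ increases and $q_p/y^2$ decreases, $\frac13\le yq(y)/N(y)\le9$. Thus
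  \begin{equation}\label{Eq:tau}
    \tfrac29\le v\tau'(v)/\tau(v)\le6 .
  \end{equation}
  Put $\tau_j=\int_{j-1}^j\tau(v)\,dv$ and
  $F(z)=\prod_{j\ge1}\bigl(1-z^2/(a^2+\tau_j)\bigr)$. The product converges
  because $q$ is bounded. By Jensen's inequality,
  $\log(a^2+\tau_j)\ge\int_{j-1}^j\log(a^2+\tau(v))\,dv$. It therefore
  suffices to show that $\sum_je_j\le C$, where
  \[
    e_j=\log|\zeta^2+\tau_j|-\int_{j-1}^j\log|\zeta^2+\tau(v)|\,dv .
  \]

  Let $\tau(v_0)$ be the point of $[0,\infty)$ nearest to $-\zeta^2$. By
  \eqref{Eq:tau},
  \[
    |\zeta^2+\tau(v)|\ge|\tau(v)-\tau(v_0)|\ge c\,\tau(v)\min\{1,|v-v_0|/v\}.
  \]
  Using \eqref{Eq:tau} again, for $j-1<v\le j$ we get
  \[
    \epsilon_j(v):=\frac{\tau(j)-\tau(j-1)}{|\zeta^2+\tau(v)|}
    \le C\max\{1,v^{-5}\}\Bigl(\frac1v+\frac1{|v-v_0|}\Bigr).
  \]
  Hence $e_j\le\int_{j-1}^j\log(1+\epsilon_j(v))\,dv\le C$ for every $j$.

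  Apart from at most five indices, we have $j\ge2$ and
  $\dist(v_0,[j-1,j])\ge1$. For such $j$, expand $\log|\zeta^2+\tau|$ about
  the mean $\tau_j$. The linear term integrates to zero, so
  \[
    e_j\le\tfrac12\sup\epsilon_j^2\le C\bigl(j^{-2}+\dist(v_0,[j-1,j])^{-2}\bigr).
  \]
  These bounds have a bounded sum.
\end{proof}

The next lemma plays the part of \eqref{Eq:Phi-W}. For $0<x<1$ define
\[
  \Psi_x(K)=e^{2mT(x)}\frac{\vol(K+sB)}{d!\,\omega_d},\qquad s=m\sqrt{1-x^2}.
\]

\begin{lemma}\label{Lem:saddle}
  We have $\Phi_d(K)\le\sqrt{\pi/e}\,\Psi_x(K)$ for every $x$, and
  $\Psi_x(K)\le e^{1/4}\Phi_d(K)$ for some $x$.
\end{lemma}

\begin{proof}
  Write $d!\omega_d\Phi_d(K)=\sum_j\omega_jV_{d-j}(K)g_j$, where
  \[
    g_j=\Gamma\Bigl(m+\frac j2+\frac12\Bigr)\Big/
    \Gamma\Bigl(m-\frac j2+\frac12\Bigr).
  \]
  Let $\eta(j)=h(m+\frac j2)-h(m-\frac j2)$. By \eqref{Eq:Stirling},
  $e^{\eta(j)}\le g_j\le\sqrt{\pi/e}\,e^{\eta(j)}$ for $0\le j\le d$. Since
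  $\eta'(j)=\frac12\log(m^2-j^2/4)$, the function $\eta$ is concave on
  $[0,2m]$. Also $\eta(j)-j\log s$ attains its maximum at $j=2mx$, where it
  equals $2mT(x)$. This proves the first claim.

  Let $J$ take the value $j$ with probability
  $\omega_jV_{d-j}(K)s^j/\vol(K+sB)$. The continuous function $\E J-2mx$ of
  $x$ is positive at $0$ and negative near $1$, so we can choose $x$ with
  $\E J=2mx$. For $I=d-J$ we have $\E r^I=\vol(rK+sB)/\vol(K+sB)$, which is
  log-concave in $r$ by the Brunn--Minkowski inequality. Since
  $m-J/2=(I+1)/2$, Lemma \ref{Lem:entropy} and the convexity of $h$ give
  $\E\eta(J)\ge\eta(2mx)-\frac14$. By Jensen's inequality,
  \[
    \frac{d!\,\omega_d\Phi_d(K)}{\vol(K+sB)}=\E\bigl[g_Js^{-J}\bigr]
    \ge e^{2mT(x)-1/4}. \qedhere
  \]
\end{proof}

We record some facts about the coefficients. Since $(\log\Gamma)''$ is
decreasing, both $g_j$ and
\[
  \frac{\gamma_{d,k}}{\omega_k}
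  =\frac{\Gamma(1+d/2)\,\Gamma(d+1-k/2)}{\pi^k\,d!\,\Gamma(1+(d-k)/2)}
\]
are log-concave sequences. The latter equals $1$ at $k=0$, equals
$1/(2\pi^2)$ at $k=2$, and is at least $(2\pi)^{-d}$ at $k=d$. Therefore
\begin{equation}\label{Eq:gamma}
  \gamma_{d,k}\ge\frac{\omega_k}{(2\pi)^k}\quad(0\le k\le d),\qquad
  \gamma_{d,k}\le\frac{\omega_k}{(\pi\sqrt2)^k}\quad(2\le k\le d).
\end{equation}
By Stirling's formula, $\gamma_{d,k}\to\omega_k/(\pi\sqrt2)^k$ as
$d\to\infty$.

In the next two proofs $a>0$, $b=\sqrt{1+a^2}$ and $x=a/b$, so that $s=m/b$.
By \eqref{Eq:sqrt}, the variable $\zeta$ of Lemma \ref{Lem:zeros} satisfies
$\Re\zeta\le a+|\Im z|$. When $z=t$ is real, $\zeta$ lies in $i\R\cup[0,a]$.

\begin{proof}[Proof of Theorem \ref{Thm:fixed}]
  Apply Lemma \ref{Lem:zeros} with $q=mq_b$. Then $U=mu_b\le s\Re\zeta$, so
  $F(z)=O(e^{s|\Im z|})$. Since $1+t^2=b^2-\zeta^2$, \eqref{Eq:up} gives
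  \[
    (1+t^2)^me^{2U(\zeta)}\le b^{2m},\qquad e^{2U(a)}=b^{2m}e^{-2mT(x)}.
  \]
  Lemma \ref{Lem:test}(1) now gives $\Mag(K)\le C\Psi_x(K)$ for every $x$.
  By Lemma \ref{Lem:saddle}, $\Mag(K)\le C\Phi_d(K)$.

  Now let $d\ge3$ and $v_k=\gamma_{d,k}V_k(K)$. This sequence has no internal
  zeros, and it is log-concave by the Alexandrov--Fenchel inequalities and the
  log-concavity of $g_j$. There are three cases.

  Suppose that $v_2\le v_1/4$. Then $v_k\le4^{2-k}v_2$ for $k\ge2$, and
  \eqref{Eq:Meckes} and \eqref{Eq:gamma} give
  \[
    \Mag(K)\le1+\tfrac12V_1(K)+\sum_{k\ge2}(\pi/2)^kv_k
    \le1+\tfrac12V_1(K)+5v_2 .
  \]

  Suppose next that $v_{d-1}<v_d/4$, so that $v_{d-j}\le4^{1-j}v_{d-1}$ for
  $j\ge1$. Let $s'$ be the first positive critical point of the Bessel
  function $J_m$. It maximizes $|J_m|$ on $(0,\infty)$, and
  $s'<\sqrt{2m(m+1)}\le2m$ \cite[\S\S15.3, 15.31]{Watson}. Apply Lemma
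  \ref{Lem:test}(1) with $\Lambda=1$ to
  \[
    F(z)=\frac{J_m(s'\sqrt{1+z^2})}{J_m(s')\,(1+z^2)^{m/2}}.
  \]
  This gives $\Mag(K)\le\vol(K+2mB)/(d!\omega_d)$. The concavity of $\eta$
  implies that $g_j\ge e^{j\eta(2m)/2m}=(2m/e)^j$. Hence
  \[
    \Mag(K)\le\sum_je^jv_{d-j}\le v_d+9v_{d-1}.
  \]

  In the remaining case $v_1\le4v_2$, $v_0\le16v_2$ and $v_d\le4v_{d-1}$.
  Then $\Phi_d(K)\le25\sum_{k=2}^{d-1}v_k$, and \eqref{Eq:fixed} follows from
  the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:ball}]
  If $d=1$, then $\Mag(RB)=1+R=\Phi_1(RB)$ by \cite[Theorem 7]{LeWi}. Assume
  that $d\ge2$. Suppose first that $R=m(1/a-1/b)$ for some
  $a\in(0,\sqrt{m-1}\,]$. Apply Lemma \ref{Lem:zeros} to
  \[
    q(y)=m\bigl(q_a(y)-q_b(y)\bigr)
    =Ra\,q_a(y)\,\frac{a^2+ab+b^2+y^2}{b^2+y^2},
  \]
  in which the last fraction lies in $[1,3]$. Here $U=m(u_a-u_b)\le R\Re\zeta$,
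  so $F(z)=O(e^{R|\Im z|})$. By \eqref{Eq:up},
  \[
    \Bigl(\frac{t^2}{1+t^2}\Bigr)^me^{2U(\zeta)}=
    \begin{cases}
      x^{2m}&\text{if }t\ge a,\\
      x^{2m}e^{-2m(T(\zeta/a)-T(\zeta/b))}&\text{if }0<t<a.
    \end{cases}
  \]
  The power series of $T$ shows that $T(y)-T(xy)\ge(1-x^2)T(y)\ge T(y)/m$.
  Also $e^{-2T(y)}\le2(1-y^2)$. So in the second case the exponential factor
  is at most $2t^2/a^2$.

  Put $Y=e^{1-x}(1+x)/(2x)$, so that $e^{U(a)}=(xY)^m$. Lemma
  \ref{Lem:test}(2) gives
  \[
    \Mag(RB)\ge c\,aY^{2m}/\sqrt m .
  \]
  On the other hand, $R+s=m/a$ and $e^{T(x)}=(1+x)be^{-x}$. By Stirling's
  formula,
  \[
    \Psi_x(RB)=\frac am\,Y^{2m}\frac{(2m/e)^{2m}}{d!}
    \le\frac{aY^{2m}}{\sqrt{\pi m}}.
  \]
  Lemma \ref{Lem:saddle} now gives the theorem for these $R$.

  They include every $R\ge R_1$, where $R_1$ corresponds to $a=\sqrt{m-1}$.
  For that value of $a$ we have $Y^{2m}\le e^2(1-1/m)^{-m}\le C$. So if
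  $R<R_1$, then $\Phi_d(RB)\le\Phi_d(R_1B)\le C\le C\Mag(RB)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{Thm:free}]
  Fix $v>0$ and let $K_d\subseteq\ell_2^d$ be a ball with $V_1(K_d)=v$. Then
  $V_k(K_d)\le v^k/k!$, and Steiner's formula shows that $V_k(K_d)\to v^k/k!$
  as $d\to\infty$. Theorem \ref{Thm:ball} and Fatou's lemma give
  \[
    c\sum_{k=0}^\infty\frac{\omega_k}{(\pi\sqrt2)^k}\frac{v^k}{k!}
    \le\sum_{k=0}^\infty c_k\frac{v^k}{k!}.
  \]
  The claim follows on letting $v\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{Thm:lower} and its corollary, and some
  remaining questions}\label{S:lower}

The plan is to build a probability measure on $K$ whose Fourier transform
decays quickly on average. Multiplying a Fourier transform by a polynomial
does not enlarge the support, so this decay can be traded for smallness near
the origin.

Write $w(A)=\E\sup_{x\in A}\inprod Gx$. This functional is linear under
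Minkowski combinations, and $V_1=\sqrt{2\pi}\,w$ on convex bodies. Let
$B(x,r)=x+rB$, and fix
\[
  \theta=10^{-3},\qquad\varepsilon=3\theta^2,\qquad
  \kappa(u)=(1+u^2/d)^{-d/10}.
\]
We start with a form of the greedy partition from Talagrand's proof of the
majorizing measure theorem \cite[Chapter 2]{Talagrand}.

\begin{lemma}\label{Lem:greedy}
  Let $A\subseteq\R^d$ be finite and nonempty, with $\diam A\le s$. There are
  nonempty subsets $A',Q_1,\dots,Q_M$ of $A$, with $\log 2M\le10d$, such that:
  \begin{enumerate}
  \item $\diam A'\le\theta s$ and $w(A')\ge w(A)-3s\sqrt{\log2M}$;
  \item $\diam Q_i\le2\theta^2s$, and $\dist(Q_i,Q_j)\ge\theta s/4$ for
    $i\ne j$;
  \item $w(Q_i)\ge w(A'')$ for all $i$ and all nonempty $A''\subseteq A'$
    with $\diam A''\le\theta^2s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $x_1,x_2,\dots$ in turn, for as long as possible, letting $x_i$
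  maximize $w(A\cap B(x,\theta^2s))$ over
  $x\in A\setminus\bigcup_{j<i}B(x_j,\theta s/2)$. Let $A_i$ consist of the
  points of this last set which lie in $B(x_i,\theta s/2)$, and let
  $Q_i=A\cap B(x_i,\theta^2s)$. The $A_i$ partition $A$, and there are at most
  $(1+4/\theta)^d$ of them.

  Assume $0\in A$. By Gaussian concentration, $\sup_{x\in A_i}\inprod Gx$
  exceeds $w(A_i)+s(2\sqrt{\log2i}+u)$ with probability at most
  $(2i)^{-2}e^{-u^2/2}$. Summing over $i$ and integrating over $u>0$ gives
  $w(A)\le w(A_M)+3s\sqrt{\log2M}$ for some $M$. Take $A'=A_M$. Then (1) and
  (2) are clear. Property (3) holds because every point of $A_M$ was a
  candidate when $x_1,\dots,x_M$ were chosen.
\end{proof}

Convexity allows us to iterate this lemma so that the branching never
decreases. That is what makes polynomial multipliers usable.

\begin{prop}\label{Pro:tree}
  There is an absolute constant $C_*$ with the following property. Let
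  $H\subseteq\R^d$ be a convex body with $0<\diam H\le D$, and let $L\ge1$ be
  an integer with $w(H)\ge C_*D\sqrt L$. Then there are a probability space
  $(\Omega,\Prob)$, random points $x_\omega\in H$, and random polynomials
  $E_\omega(t)=\prod_j(1+ia_{\omega,j}t)$ of degree at most $d/L$, with
  $0<a_{\omega,j}\le D$, such that for all $\omega$ and all $t\ge0$,
  \begin{gather}
    \alpha_\omega:=\sum_ja_{\omega,j}\ge c\,w(H)/L,\label{Eq:alpha}\\
    \kappa(tD)\le|E_\omega(t)|^{-2L},\qquad
    \int\kappa\bigl(t|x_\omega-x_{\omega'}|\bigr)\,d\Prob(\omega')
    \le2|E_\omega(t)|^{-2L}.\label{Eq:kernel}
  \end{gather}
\end{prop}

\begin{proof}
  \emph{Step 1: a random sequence of sets.} Start with a finite
  $H_0\subseteq H$ such that $w(H_0)\ge w(H)/2$, and put $\sigma_0=D$ and
  $n_{-1}=0$. At stage $k\ge0$ we have a finite set $H_k\subseteq H$ with
  $\diam H_k\le\sigma_k$.

  Put $A^0=H_k$. For $p\ge0$, apply Lemma \ref{Lem:greedy} to $A^p$ with
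  $s=\theta^p\sigma_k$, obtaining a set $A^{p+1}=(A^p)'$ and a number $M_p$.
  Let
  \[
    \rho_p=\theta^p\sigma_k\sqrt{\max\{n_{k-1},\log2M_p\}}.
  \]
  Since $\rho_p\to0$, there is a least $p$ with $\rho_{p+1}\le\rho_p/\theta$.
  For this $p$ define
  \[
    s_k=\theta^p\sigma_k,\qquad n_k=\max\{n_{k-1},\log2M_p\},\qquad
    r_k=\rho_p=s_k\sqrt{n_k}.
  \]

  We keep a family of sets called the \emph{stock}. If $n_k>n_{k-1}$ (as
  happens for $k=0$), the stock becomes the family $Q_1,\dots,Q_{M_p}$ obtained
  from $A^p$. Otherwise it is unchanged. In either case it has $e^{n_k}/2$
  members and was created at some stage $i\le k$. Choose $Q$ uniformly at
  random from the stock, and put
  \[
    H_{k+1}=\Bigl(1-\frac{s_k}{s_i}\Bigr)A^{p+2}+\frac{s_k}{s_i}Q,
    \qquad\sigma_{k+1}=\varepsilon s_k .
  \]
  Then $H_{k+1}\subseteq H$ by convexity, and $\diam H_{k+1}\le\sigma_{k+1}$.
  Let $\omega$ be the sequence of random choices. Note that
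  $s_{k+1}\le\varepsilon s_k$ and $n_k\le n_{k+1}\le10d$.

  \emph{Step 2: properties of the sequence.} By the choice of $p$,
  \[
    w(A^{p+2})\ge w(H_k)-3(\rho_0+\dots+\rho_{p+1})\ge w(H_k)-Cr_k .
  \]
  By Lemma \ref{Lem:greedy}(3), the members of a newly created stock obey the
  same lower bound. By induction and the linearity of $w$, both $H_{k+1}$ and
  all members of the current stock have $w$ at least
  $w(H_0)-C\sum_{l\le k}r_l$. Since $w(H_k)\to0$, for every $\omega$ we have
  \begin{equation}\label{Eq:total}
    \sum_kr_k\ge c\,w(H).
  \end{equation}
  The choice of $p$ also gives
  $r_k\ge\theta^{-p}\rho_0\ge\theta^{-p}\sigma_k\sqrt{n_{k-1}}$, so that
  \begin{equation}\label{Eq:rs}
    r_ks_k\ge\varepsilon^2r_{k-1}s_{k-1}\qquad(k\ge1).
  \end{equation}

  We claim that each point of $H_{k+1}$ is within $2s_k$ of $H_k$. The set
  $A^p$ of stage $i$ has diameter at most $s_i$ and contains the stock,
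  including $H_{i+1}$. If $k=i$ it also contains $A^{p+2}$. If $k>i$, then by
  induction each point of $H_k$ is within $\sum_{i<l<k}2s_l\le s_i$ of
  $H_{i+1}$. In both cases $|a-q|\le2s_i$ for $a\in A^{p+2}$ and $q\in Q$,
  which proves the claim.

  Hence the sets $H_k$ converge to a point $x_\omega\in H$, and
  $\dist(x_\omega,H_{k+1})\le9\theta^2s_k$. Different choices of $Q$ at stage
  $l$ give sets $H_{l+1}$ at distance at least $(\theta/4-\theta^2)s_l$.
  Therefore
  \begin{equation}\label{Eq:sep}
    |x_\omega-x_{\omega'}|\ge\theta s_l/5\quad
    \text{if $\omega$ and $\omega'$ first differ at stage $l$.}
  \end{equation}
  The probability that $\omega'$ agrees with $\omega$ before stage $l$ is
  $\pi_l=\prod_{k<l}2e^{-n_k}$. Each factor is at most $1$, and is at most
  $e^{-n_k/2}$ if $n_k\ge2$.

  \emph{Step 3: the polynomial.} Fix $\omega$, and let $\Lambda\ge20$ be an
  absolute constant to be chosen in Step 4. Call $k$ \emph{dominant} if
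  $r_l\le2^{l-k}r_k$ for all $l>k$. For any $k$, an index $l\ge k$ maximizing
  $2^{-l}r_l$ is dominant and satisfies $r_k\le2^{k-l}r_l$. So the dominant
  indices carry at least half of the sum \eqref{Eq:total}. By \eqref{Eq:rs},
  \begin{equation}\label{Eq:dominant}
    s_k\le(2/\varepsilon^2)^{l-k}s_l\qquad\text{if $k$ is dominant and }l>k.
  \end{equation}

  Form a finite set $S$ by taking the first dominant $k$ with
  $n_k\ge\Lambda L$, and then repeatedly the first dominant $k$ at which $n_k$
  has at least doubled. Since $s_k$ decreases geometrically, the sum of $r_k$
  over dominant $k$ is at most $2D\sqrt{\Lambda L}+3\sum_{k\in S}r_k$. If
  $C_*$ is large in terms of $\Lambda$, it follows that
  $\sum_{k\in S}r_k\ge c\,w(H)$. In particular $S\ne\emptyset$, and so
  $\pi_l\to0$. Define
  \[
    E_\omega(t)=\prod_{k\in S}\Bigl(1+\frac{its_k}{\sqrt{n_k}}
    \Bigr)^{\lfloor n_k/\Lambda L\rfloor}.
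  \]
  Its degree is at most $20d/\Lambda L\le d/L$. Also
  $\alpha_\omega\ge\sum_{k\in S}r_k/(2\Lambda L)$, which gives
  \eqref{Eq:alpha}.

  \emph{Step 4: proof of \eqref{Eq:kernel}.} We have
  \begin{equation}\label{Eq:logE}
    \Lambda\log|E_\omega(t)|^{2L}\le\sum_{k\in S}n_k\log(1+t^2s_k^2/n_k).
  \end{equation}
  Fix $l$, and put $u=t^2s_l^2$ and $f=10d\log(1+u/10d)$. The numbers $n_k$,
  $k\in S$, at least double at each step. So for $0<n\le10d$,
  \begin{equation}\label{Eq:lacunary}
    \sum_{k\in S,\,n_k\le n}n_k\log\Bigl(1+\frac u{n_k}\Bigr)
    \le\sum_{k\in S,\,n_k\le n}n_k\Bigl(\log\Bigl(1+\frac un\Bigr)
    +\log\frac n{n_k}\Bigr)\le2f+4n .
  \end{equation}
  The terms of \eqref{Eq:logE} with $k\ge l$ sum to at most $2u$, and also to
  at most $2f+40d$. Using the first bound if $u\le10d$ and the second
  otherwise, they sum to at most $8f$. If there are terms with $k<l$, then by
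  \eqref{Eq:dominant} and \eqref{Eq:lacunary} they sum to at most
  \[
    2f+4n_{l-1}+C\sum_{k\in S,\,k<l}(l-k)n_k
    \le2f+C\sum_{j<l,\,n_j\ge2}n_j\le2f+C\log\frac1{\pi_l}.
  \]
  These constants do not depend on $\Lambda$. Since
  $f\le-C\log\kappa(t\theta s_l/5)$, we can choose $\Lambda$ so that
  \[
    \kappa(t\theta s_l/5)\le\pi_l^{-1/2}|E_\omega(t)|^{-2L}
    \qquad\text{for all $l$ and $t$.}
  \]
  The case $l=0$ gives the first part of \eqref{Eq:kernel}. The second follows
  from \eqref{Eq:sep} and $\sum_l(\pi_l-\pi_{l+1})\pi_l^{-1/2}\le2$.
\end{proof}

To finish, we combine this local construction with a packing of $K$. The
corresponding splitting of the Wills functional into a covering number and a
local width is taken from Mourtada \cite{Mourtada}.

\begin{proof}[Proof of Theorem \ref{Thm:lower}]
  Passing to the affine hull, we may assume that $d\ge1$ and that $K$ has
  nonempty interior. We first find absolute constants $c_1>0$ and
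  $\lambda\ge1$ such that
  \begin{equation}\label{Eq:goal}
    \Mag(2\lambda K)\ge c_1\Phi(K).
  \end{equation}

  \emph{Step 1: a packing.} Let $\bar w(r)=\sup_{x\in K}w(K\cap B(x,r))$. By
  convexity, $\bar w(r)/r$ is nonincreasing. Fix a large absolute constant
  $R_0\ge8C_*^2$, and let $R$ be the least of $R_0,2R_0,4R_0,\dots$ with
  $\bar w(R)\le R^{3/2}$. Let $X$ be a maximal subset of $K$ with mutual
  distances greater than $2R$, and let $N=|X|$.

  The balls $B(x,2R)$, $x\in X$, cover $K$. So \eqref{Eq:Wills} and
  $V_k\le V_1^k/k!$ give $W_\sigma(K)\le Ne^{\bar w(2R)/\sigma}$. Identity
  \eqref{Eq:Phi-W} holds for every $\sigma$, and
  $\sigma^k/\Gamma(1+k/2)\le e^{\sigma^2}$. Taking $\sigma^2=R$, we get
  \begin{equation}\label{Eq:Phi-N}
    \Phi(K)\le Ne^{3R}.
  \end{equation}

  Sudakov's inequality states that $w(A)\ge cr\sqrt{\log|A|}$ if $A$ is
  $r$-separated. Hence there is an integer $q$, with $R\le q\le CR$, such that
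  for $r\ge R$ and $x\in K$ the set $K\cap B(x,2r)$ is covered by $e^q$ balls
  of radius $r$ centered in $K$. Iterating, $|X\cap B(x,2^iR)|\le e^{qi}$, and
  so for each $x\in X$,
  \begin{equation}\label{Eq:count}
    \sum_{y\in X\setminus\{x\}}|x-y|^{-2q}\le3e^qR^{-2q}.
  \end{equation}
  If $R=R_0$, this shows that the uniform probability measure on $X$ has
  energy $\En\le C/N$. Then \eqref{Eq:goal} follows from \eqref{Eq:Phi-N}.

  \emph{Step 2: a test distribution.} Suppose that $R>R_0$. Then some
  $H=K\cap B(x_0,R/2)$ has $w(H)>(R/2)^{3/2}$. Apply Proposition
  \ref{Pro:tree} with $D=R$ and $L=\lfloor R/8C_*^2\rfloor\ge cR$. This gives
  $\alpha_\omega\ge c\sqrt R$. Define even real polynomials $P_\omega$ with
  $P_\omega(0)=1$, a random variable $\tau$, and a function $\chi$ as follows.
  \begin{itemize}
  \item If $d\ge10(L+q)$, let
    $P_\omega(t)=(\Im E_\omega(t)/\alpha_\omega t)^L$ and
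    $\tau=|\xi|/\sqrt d$. Let $\chi(u)$ be the average of
    $e^{i\sqrt d\,u\,y_1}$ over unit vectors $y\in\R^d$.
  \item If $d<10(L+q)$, let $P_\omega=1$, $\tau=1/|g|$ and
    $\chi(u)=e^{-u^2/2}$.
  \end{itemize}
  In both cases, for $t,u>0$ and integers $1\le p\le L+q$,
  \begin{equation}\label{Eq:three}
    \frac{P_\omega(t)^2}{|E_\omega(t)|^{2L}}\le\Bigl(\frac C{Rt^2}\Bigr)^L,
    \qquad
    |\chi(u)|\le\kappa(u)\min\Bigl\{1,\Bigl(\frac{10q}{u^2}\Bigr)^q\Bigr\},
    \qquad
    \E\tau^{-2p}\le(4p)^p .
  \end{equation}

  The first bound is immediate in the first case. In the second case
  $\deg E_\omega\le C$, so $|E_\omega(t)|\ge c\alpha_\omega t$. The third
  bound follows from $\E g^{2p}\le(2p)^p$ and $\E|G|^{-2p}\le(d-2p)^{-p}$.

  For the second bound, note that $e^{-u^2/10}\le\kappa(u)$ and
  $e^{-u^2/10}\le(10q/u^2)^q$, which settles the second case. In the first
  case $\kappa(u)\le(1+u^2/10q)^{-q}$, so it suffices to show that
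  $|\chi|\le\kappa^2$. Here $\chi(u)=\Gamma(\beta+1)(2/v)^\beta J_\beta(v)$,
  where $v=\sqrt d\,u$ and $\beta=d/2-1$. Note that $\beta$ is large, since
  $d\ge R_0$. The positive zeros $j_n$ of $J_\beta$ exceed $\beta$ and satisfy
  $\sum j_n^{-2}=1/2d$ \cite[Chapter 15]{Watson}. So for $v\le\beta$,
  \[
    0\le\chi(u)=\prod_n(1-v^2/j_n^2)\le e^{-u^2/2}\le\kappa(u)^2 .
  \]
  For $v\ge\beta$, the bound $|J_\beta|\le1$ and Stirling's formula give
  \[
    |\chi(u)|\le(0.8\beta/v)^\beta\le(1+v^2/d^2)^{-\beta/2}\le\kappa(u)^2 .
  \]

  Now let $\nu$ be the distribution with
  \[
    \hat\nu(\xi)=\frac1N\sum_{x\in X}\int
    P_\omega\bigl(\lambda|\xi|/\sqrt d\bigr)
    e^{-i\lambda\inprod{\xi}{x+x_\omega}}\,d\Prob(\omega).
  \]
  The polynomials $P_\omega$ are even and have bounded degrees and
  coefficients. Thus $\nu$ is a real distribution supported in
  $\lambda(X+H)\subseteq2\lambda K$, and $\hat\nu(0)=1$.

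  \emph{Step 3: its energy.} Write $t=\lambda\tau$. Averaging over spheres in
  the first case, and using \eqref{Eq:mixture} in the second, we find that
  \[
    \E|\hat\nu(\xi)|^2=\E\,\frac1{N^2}\sum_{x,y\in X}\iint
    P_\omega(t)P_{\omega'}(t)\,\chi\bigl(t|x+x_\omega-y-x_{\omega'}|\bigr)
    \,d\Prob(\omega')\,d\Prob(\omega).
  \]
  Since $2|P_\omega P_{\omega'}|\le P_\omega^2+P_{\omega'}^2$, by symmetry the
  right side does not decrease if we replace $P_\omega P_{\omega'}\chi$ by
  $P_\omega^2|\chi|$. If $y\ne x$, then
  $|x+x_\omega-y-x_{\omega'}|\ge|x-y|/2\ge D$. Hence \eqref{Eq:kernel},
  \eqref{Eq:count} and \eqref{Eq:three} give
  \[
    \sum_{y\in X}\int\bigl|\chi\bigl(t|x+x_\omega-y-x_{\omega'}|\bigr)\bigr|
    \,d\Prob(\omega')
    \le|E_\omega(t)|^{-2L}\Bigl(2+\Bigl(\frac C{Rt^2}\Bigr)^q\Bigr).
  \]
  Using \eqref{Eq:three} again, together with $L+q\le CR$, we obtain
  \[
    \E|\hat\nu(\xi)|^2\le\frac1N\,\E\Bigl[2\Bigl(\frac C{Rt^2}\Bigr)^L
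    +\Bigl(\frac C{Rt^2}\Bigr)^{L+q}\Bigr]\le\frac{C^R\lambda^{-2L}}N .
  \]
  As $L\ge cR$, this is at most $e^{-3R}/N$ for a large absolute constant
  $\lambda$. Lemma \ref{Lem:distribution} and \eqref{Eq:Phi-N} now give
  \eqref{Eq:goal}.

  \emph{Step 4: removing the factor $c_1$.} For $0<\delta\le1$ we have
  $\Phi(\delta K)-1\le\delta(\Phi(K)-1)$. If $\Phi(K)\ge2/c_1$ and
  $\delta\le c_1/2$, then \eqref{Eq:goal} gives
  $\Mag(2\lambda K)\ge\Phi(\delta K)$.

  Otherwise $V_1(K)\le C$. Then $\Phi(K)-1\le CV_1(K)$, and there is a
  positive integer $n\le C/V_1(K)$ with $\Phi(nK)\ge2/c_1$. For any convex
  body $K'$, the kernel $e^{-|x-y|}-1/\Mag(K')$ is positive semidefinite on
  $K'$ by \eqref{Eq:def}. By the Schur product theorem, so is
  $e^{-n|x-y|}-1/\Mag(K')^n$; that is, $\Mag(nK')\le\Mag(K')^n$. Applying
  \eqref{Eq:goal} to $nK$, we get
  \[
    \Mag(2\lambda K)\ge2^{1/n}\ge1+cV_1(K)\ge\Phi(\delta K)
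  \]
  for a small absolute constant $\delta$.

  Thus $\Mag(K)\ge\Phi(\delta K/2\lambda)$ for every $K$, which is the first
  assertion. The second follows from it and \eqref{Eq:Meckes}, because
  $1/(k!\omega_k)=\gamma_{k,k}$ lies between $\omega_k/(2\pi)^k$ and
  $\omega_k/4^k$, by \eqref{Eq:gamma} for $k\ge2$ and directly for $k\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Hilbert}]
  By \eqref{Eq:def}, $\Mag(K)$ is the supremum of the magnitudes of the
  finite-dimensional convex bodies in $K$. Theorem \ref{Thm:lower} therefore
  gives $\Mag(K)\ge1+cV_1(K)$. Conversely, \eqref{Eq:free} and
  $V_k\le V_1^k/k!$ bound $\Mag(K)$ by an entire function of $V_1(K)$.
\end{proof}

\bigskip

We have not determined the best value of the factor $2e^{1/4}$ in Theorem
\ref{Thm:free}, or of the absolute constants in Theorems
\ref{Thm:fixed}--\ref{Thm:lower}. In particular, we do not know whether
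$\Mag(K)\le\mathrm{LW}(K)$ for all convex bodies of dimension at most three;
equality holds for segments and for three-dimensional balls \cite{BaCa}. Our
proof of Theorem \ref{Thm:lower} uses the Euclidean structure throughout, and
it does not settle \cite[Conjecture 1.5]{M2} for general convex bodies in
$L_1$.

\begin{thebibliography}{99}

\bibitem{BaCa} J.~A. Barcel\'o and A.~Carbery, On the magnitudes of compact
  sets in Euclidean spaces, \emph{Amer. J. Math.} 140 (2018), 449--494.

\bibitem{BeHe} B.~Beckermann and T.~Helart, On the sharpness of the weighted
  Bernstein--Walsh inequality, with applications to the superlinear
  convergence of conjugate gradients, arXiv:1707.07871.

\bibitem{GiGo} H.~Gimperlein and M.~Goffeng, On the magnitude function of
  domains in Euclidean space, \emph{Amer. J. Math.} 143 (2021), 939--967.

\bibitem{Hadwiger} H.~Hadwiger, Das Wills'sche Funktional,
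  \emph{Monatsh. Math.} 79 (1975), 213--221.

\bibitem{Leinster} T.~Leinster, The magnitude of metric spaces,
  \emph{Doc. Math.} 18 (2013), 857--905.

\bibitem{LeMe} T.~Leinster and M.~W. Meckes, The magnitude of a metric space:
  from category theory to geometric measure theory, in \emph{Measure Theory in
  Non-Smooth Spaces}, De Gruyter Open, 2017, 156--193.

\bibitem{LeWi} T.~Leinster and S.~Willerton, On the asymptotic magnitude of
  subsets of Euclidean space, \emph{Geom. Dedicata} 164 (2013), 287--310.

\bibitem{McMullen} P.~McMullen, Inequalities between intrinsic volumes,
  \emph{Monatsh. Math.} 111 (1991), 47--53.

\bibitem{M1} M.~W. Meckes, On the magnitude and intrinsic volumes of a convex
  body in Euclidean space, arXiv:1904.08923.

\bibitem{M2} M.~W. Meckes, Magnitude and Holmes--Thompson intrinsic volumes of
  convex bodies, arXiv:2206.02600.

\bibitem{Mourtada} J.~Mourtada, Universal coding, intrinsic volumes, and
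  metric complexity, arXiv:2303.07279.

\bibitem{Pendyala} V.~S. Pendyala, Thirteen results in magnitude theory,
  arXiv:2610.13958.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski
  Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Talagrand} M.~Talagrand, \emph{Upper and Lower Bounds for Stochastic
  Processes}, 2nd ed., Springer, 2021.

\bibitem{Totik} V.~Totik, \emph{Weighted Approximation with Varying Weight},
  Lecture Notes in Math. 1569, Springer, 1994.

\bibitem{Vitale} R.~A. Vitale, The Wills functional and Gaussian processes,
  \emph{Ann. Probab.} 24 (1996), 2172--2178.

\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel
  Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Willerton} S.~Willerton, The magnitude of odd balls via Hankel
  determinants of reverse Bessel polynomials, \emph{Discrete Anal.} (2020),
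  Paper No.~5.

\end{thebibliography}

\end{document}
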